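\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\title{The Hausdorff Multifractal Spectrum of L\'evy Multistable Processes\\
with an Arbitrary Stability Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}

\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\cC{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cJ{\mathcal{J}}
\newcommand\step[1]{\medskip\noindent$\bullet$ \underline{#1:}\ }

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff multifractal spectrum of the independent increments multistable
L\'evy motion for every measurable stability function $\alpha:[0,1]\to(0,2]$. It was known for
$\alpha$ of class $C^1$ with values in $(1,2)$. The spectrum is always deterministic, and is given
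at all exponents simultaneously by a variational formula involving only $\alpha$. The formula
becomes explicit when $\alpha$ has one-sided limits. For the field-based motion with continuous
$\alpha$, we find the exact condition under which the two motions have the same H\"older
exponents, we compute the positive part of the spectrum for every Lipschitz $\alpha$, and we show
that the spectrum may be random when $\alpha$ is rougher.
\end{abstract}

\section{Introduction and background}

The pointwise regularity of a jump process changes from one instant to the next, and the Hausdorff
multifractal spectrum records the size of the set of times at which each degree of regularity
occurs. For L\'evy processes it was found by Jaffard \cite{Jaf}, whose result was refined in
\cite{Dur,Bal}. Markov processes with a varying index were treated in \cite{BFJS,Yang}.

We are concerned with {\it multistable L\'evy motions} \cite{FLV,FL,LGLVL}, in which the stability
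index is a prescribed function $\alpha$ of time. There are two of them: a process $B$ with
independent increments, and a process $D$ obtained by moving through a field of stable motions.
Le Gu\'evel and L\'evy V\'ehel \cite{LGLV} proved that, if $\alpha$ is $C^1$ with values in
$(1,2)$, minimum $c$ and maximum $d$, then both have almost surely the spectrum
\begin{equation}\label{old}
f_H(h)=
\begin{cases}
hd & \text{for } h\in[0,1/d],\\
1 & \text{for } h\in(1/d,1/c),\\
\dim_H\{\alpha=c\} & \text{for } h=1/c,\\
-\infty & \text{otherwise.}
\end{cases}
\end{equation}
The jump diffusions of Yang \cite{Yang} may have an index ranging over any compact subset of
$(0,2)$, but this index is a locally Lipschitz function of the position, hence c\`adl\`ag in time.
These works rely on the localized ubiquity theorem of Barral and Seuret \cite{BS}, and thus on
the index being nearly constant on small intervals.

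Theorem \ref{main} below gives the spectrum of $B$ with no assumption on $\alpha$ other than
measurability. In this generality one has to intersect an inhomogeneous random covering set with
deterministic sets that may be fractal. For homogeneous coverings, the dimension of such an
intersection lies between two bounds, expressed through the Hausdorff and packing dimensions of the
fixed set \cite{KPX,JJKLSX}. For general coverings, J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS}
characterized the sets that are hit. We need, and prove, an exact dimension formula for our Poisson
coverings. It holds for the sets of exact approximation rate and for all rates at once.
Theorem \ref{field} deals with $D$, for which it shows that no deterministic formula can cover all
continuous $\alpha$. The large deviation spectra, also studied in \cite{LGLV}, are not considered here.

The setting is as follows.
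\begin{itemize}
\item $\alpha:[0,1]\to(0,2]$ is a Borel function, and $d$ is its essential supremum.
\item $C_a=\frac2\pi\Gamma(a)\sin\frac{\pi a}{2}$ for $a\in(0,2]$. One has $0\le C_a\le1$, $C_a=0$
only for $a=2$, and $C_a/(2-a)$ is bounded.
\item $B$ is the c\`adl\`ag process with independent increments such that $B(0)=0$ and
\[
\E\, e^{i\theta(B(t')-B(t))}=\exp\Big(-\int_t^{t'}|\theta|^{\alpha(v)}\,dv\Big),\qquad 0\le t\le t'\le1 .
\]
\end{itemize}
By the L\'evy--It\^o decomposition \cite{Sato}, the pairs $(v,x)$ formed by the time and the absolute
size of a jump of $B$ make up a Poisson process $\Pi$ with intensity
\[
\nu(dv,dx)=\alpha(v)C_{\alpha(v)}\,x^{-1-\alpha(v)}\,dv\,dx .
\]
The signs of the jumps are symmetric, and the continuous part of $B$ is centred Gaussian with variance
$2|\{v\le t:\alpha(v)=2\}|$. Note that $\nu\{x>y\}\le y^{-2}$ for $y\le1$. The set of jump times is
denoted by $S$.

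We write $I(t,r)=[t-r,t+r]\cap[0,1]$, and $\cJ_n$ for the family of closed dyadic subintervals of
$[0,1]$ of length $2^{-n}$. The letter $K$ stands for constants that may change from line to line.
We set $\dim_H\emptyset=\sup\emptyset=-\infty$ and $0\cdot\infty=0$, and probability spaces are complete.
The following classical facts are used.
\begin{itemize}
\item (Frostman, see \cite{Mat}.) A Borel set of dimension larger than $s$ carries a non-zero measure with
$\mu(J)\le|J|^s$ for all intervals $J$. A set of positive measure for such a measure, or for a
measure with $\iint|t-t'|^{-s}d\mu\,d\mu<\infty$, has dimension at least $s$. For $0<s<1$ the kernel
$|t-t'|^{-s}$ is positive definite.
\item For a finite measure $\mu$ and $\mu$-almost every $t$, $\limsup_{r\to0}\log\mu(I(t,r))/\log r$ is
at most the upper box dimension of the support of $\mu$.
\item (Jankov--von Neumann, \cite[Theorem 18.1]{Kec}.) A Borel subset of a product of two standard
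Borel spaces has a universally measurable selection, defined on its first projection.
\item (Mecke, \cite[Theorem 4.1]{LP}.) For $F\ge0$,
$\E\sum_{p\in\Pi}F(p,\Pi\setminus\{p\})=\int\E F(p,\Pi)\,\nu(dp)$.
\end{itemize}

\section{Hausdorff multifractal spectrum of $B$}

The pointwise H\"older exponent $h_X(t)\in[0,\infty]$ of a bounded function $X$ is the supremum of the
$h\ge0$ such that $X(w)=P(w)+O(|w-t|^h)$ as $w\to t$, for some polynomial $P$. The spectrum of $B$ is
$f_H(h)=\dim_H\{t:h_B(t)=h\}$.

We attach to $\alpha$ the deterministic quantities
\[
\eta(t)=\sup\Big\{h>0:\int_0^1|v-t|^{-h\alpha(v)}dv<\infty\Big\}\in[\tfrac12,\infty],
\]
\[
\Lambda_h(t,n)=\int_{I(t,2^{-n})}\alpha(v)C_{\alpha(v)}2^{nh\alpha(v)}\,dv .
\]
The first will turn out to be the almost sure exponent at the fixed time $t$. The second is comparable to
the mean number of jumps of size about $2^{-nh}$ within distance $2^{-n}$ of $t$.

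Let $0<h<\infty$ and $s>0$. A non-zero finite Borel measure $\mu$ on $[0,1]$ is {\it $(h,s)$-admissible}
if, for $\mu$-almost every $t$, there are infinitely many $n$ such that
\begin{equation}\label{adm}
\mu\big(I(t,2^{1-m})\big)\le\Lambda_h(t,n)\,2^{-ms}\qquad\text{for all }m\ge n .
\end{equation}
A set is {\it $h$-thin} if it can be covered by countably many non-empty sets $A\subset[0,1]$, each of which
satisfies
\begin{equation}\label{thin}
\int_0^1C_{\alpha(v)}\dist(v,A)^{-h'\alpha(v)}\,dv<\infty\qquad\text{for some }h'>h .
\end{equation}
For a Borel set $G$, put
\[
\Delta_h(G)=\sup\{s>0:\ G\text{ carries an $(h,s)$-admissible measure}\}
\]
if there is such an $s$. If there is none, put $\Delta_h(G)=-\infty$ when $G$ is $h$-thin, and
$\Delta_h(G)=0$ otherwise. Finally, $\Delta_\infty(\emptyset)=-\infty$.

\subsection{Main result}

\begin{theo}\label{main}
Let $\alpha:[0,1]\to(0,2]$ be any Borel function. With probability one, for all $h\in(0,\infty]$,
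\[
f_H(h)=\max\Big(\dim_H\{\eta=h\},\ \Delta_h(\{\eta>h\})\Big).
\]
Moreover $f_H(0)=0$, unless $\alpha=2$ almost everywhere, in which case $f_H(0)=-\infty$.
\end{theo}

\begin{cor}\label{expl}
Assume that $\alpha$ takes its values in $(0,2)$. The following hold almost surely.
\begin{enumerate}
\item[(a)] $f_H(h)=hd$ for all $h\in[0,1/d]$.
\item[(b)] Suppose that $\alpha$ has one-sided limits at each point $t$, and let $\bar\alpha(t)$ be the
larger one. Then, for all $h\in(0,\infty)$,
\[
f_H(h)=\max\Big(\dim_H\{\bar\alpha=1/h\},\ h\sup\{\bar\alpha(t):\bar\alpha(t)<1/h\}\Big).
\]
\item[(c)] In particular, \eqref{old} holds for $B$ whenever $\alpha$ is continuous.
\end{enumerate}
\end{cor}

Part (b) is the counterpart of the local spectrum found in \cite{Yang} for jump diffusions. Without
one-sided limits, the spectrum may contain increasing segments that do not point to the origin,
even if $\alpha$ takes two values only.

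\begin{exa}\label{cantor}
Let $E$ be the middle third Cantor set and $s_0=\log2/\log3$. In each gap of $E$ of length $3^{-k}$, set
$\alpha=3/2$ on the central closed interval of length $9^{-k}$. Set $\alpha=1/4$ elsewhere. Then $f_H(h)$ equals
$3h/2$ on $[0,\frac23]$, $\max(h/4,\,s_0-2+3h/2)$ on $(\frac23,\frac43]$, $h/4$ on $(\frac43,4]$, and $-\infty$
for $h>4$.
\end{exa}

The proofs require a little more notation. For $p=(v,x)\in\Pi$ and $t\ne v$, let
$e(t,p)=\log x/\log|v-t|$. Set $\chi(t)=0$ for $t\in S$, and
\[
\chi(t)=\liminf_{p\in\Pi,\ x\to0}e(t,p)\qquad\text{for }t\notin S,
\]
with $\chi\equiv\infty$ if there are no jumps. Let $\cA_u$ be the family of compact sets $A\subset[0,1]$ such
that $\sup_{t\in A}\int_0^1|v-t|^{-u'\alpha(v)}dv<\infty$ for some $u'>u$. The theorem is a consequence of the
lemmas below.

\begin{lem}\label{expo}
Almost surely, $h_B(t)=\min(\eta(t),\chi(t))$ for all $t\in[0,1]$.
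\end{lem}

\begin{lem}\label{upper}
If the Borel set $G$ carries no $(h,s)$-admissible measure, then almost surely
$\dim_H\{t\in G:\chi(t)<h\}\le s$.
\end{lem}

\begin{lem}\label{lower}
Let $0<a<u$, and let $A\in\cA_u$ carry an $(a,s)$-admissible measure. Almost surely, for all $h\in[a,u)$,
$\dim_H\{t\in A:\chi(t)=h\}\ge s$.
\end{lem}

\begin{lem}\label{hit}
(a) If $G$ is $h$-thin, then almost surely $\chi>h$ on $G$.

(b) If $0<a<u$ and $A\in\cA_u$ is not $a$-thin, then almost surely $\chi(A)\supset[a,u)$.
\end{lem}

\begin{lem}\label{levels}
Let $\zeta:[0,1]\to(0,\infty]$ be a deterministic function such that $\zeta\le\eta$ and each set
$\{\zeta>u\}$ is a countable union of closed sets. Almost surely, for all $h\in(0,\infty]$,
\[
\dim_H\{\min(\zeta,\chi)=h\}=\max\Big(\dim_H\{\zeta=h\},\ \Delta_h(\{\zeta>h\})\Big).
\]
\end{lem}

\begin{lem}\label{bounds}
Let $G$ be a Borel set and $a,h>0$.

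(a) If $\alpha\le a$ almost everywhere near each point of $G$, then $\Delta_h(G)\le ha$.

(b) If $ha\le1$ and $\{t\in G:a\le\alpha(t)<2\}$ has positive Lebesgue measure, then $\Delta_h(G)\ge ha$.
\end{lem}

\subsection{Proofs of the lemmas}

We first collect some simple observations. Let $\cC_h(t)=\{(v,x):x\ge|v-t|^h\}$. For $t\notin S$, the set
$\Pi\cap\cC_h(t)$ is finite if $h<\chi(t)$ and infinite if $h>\chi(t)$. Since
$\nu(\cC_h(t))\le\int_0^1|v-t|^{-h\alpha(v)}dv$,
\begin{equation}\label{fixed}
\text{for each fixed $t$, almost surely, $t\notin S$ and $\chi(t)\ge\eta(t)$.}
\end{equation}
By Fatou's lemma, $\{t:\int_0^1|v-t|^{-u'\alpha(v)}dv\le M\}$ is closed. Hence $\{\eta>u\}$ is a countable
union of members of $\cA_u$. For $A\in\cA_u$, H\"older's inequality gives
\begin{equation}\label{tau}
\tau_A(y):=\sup_{t\in A}\nu\big(\cC_u(t)\cap\{x\le y\}\big)
\le\sup_{t\in A}\int_{I(t,y^{1/u})}|v-t|^{-u\alpha(v)}dv\le Ky^{\frac1u-\frac1{u'}},
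\end{equation}
which tends to $0$ with $y$.

The restriction of an admissible measure to a set of positive measure is admissible. Therefore
$\Delta_h(\bigcup_iG_i)=\sup_i\Delta_h(G_i)$ for countable unions. For $h<h'$, an $h'$-thin set is $h$-thin,
and $\Lambda_h\le\Lambda_{h'}\le2^{2n(h'-h)}\Lambda_h$. So $\Delta_h(G)$ is non-decreasing in $h$ and, when
$s>2(h'-h)$,
\begin{equation}\label{lip}
\text{every $(h',s)$-admissible measure is $(h,s-2(h'-h))$-admissible.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{expo}]
Both sides vanish on $S$, so let $t\notin S$. Write $\varphi(J,x)=\int_Jx^{-\alpha(v)}dv$.

\step{$h_B\le\chi$}
This is Jaffard's argument \cite{Jaf}. If $|B(w)-P(w)|\le K|w-t|^h$ near $t$, then every jump close to $t$
satisfies $x\le2K|v-t|^h$, and so $\chi(t)\ge h$.

\step{$h_B\le\eta$}
Fix $h,\eps>0$ and an integer $N\ge1$. Let $x=2^{-nh}$, and let $J\in\cJ_n$ satisfy
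$\varphi(J,x)\ge2^{n\eps}$. Cut $J$ into $\lfloor2^{n\eps}\rfloor$ intervals, each with $\varphi(\cdot,x)\ge1$,
and group them into blocks of $N+1$ consecutive intervals. For a block with endpoints $w_0<\dots<w_{N+1}$,
choose reals $b_1,\dots,b_{N+1}$ with $\max|b_j|=1$ such that $\sum_jb_j(P(w_j)-P(w_{j-1}))=0$ whenever
$\deg P\le N$. This is possible because there are only $N$ linear conditions. The variable
$\xi=\sum_jb_j(B(w_j)-B(w_{j-1}))$ satisfies $\E\cos(\xi/x)\le e^{-1}$, whence
\[
\P(|\xi|\le x)\le\frac{1+e^{-1}}{1+\cos1}<0.9 .
\]
The blocks are independent, and $|\xi|\le(2N+2)\sup_J|B-P|$ whenever $\deg P\le N$. By the Borel--Cantelli
lemma, almost surely, for all rational $h,\eps$, all $N$ and all large $n$,
\begin{equation}\label{osc}
J\in\cJ_n,\quad\varphi(J,2^{-nh})\ge2^{n\eps}\quad\Longrightarrow\quad
\inf_{\deg P\le N}\ \sup_J|B-P|\ge\frac{2^{-nh}}{2N+2}.
\end{equation}
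Now take rationals $h>h'>\eta(t)$ and $0<\eps<1-h'/h$. By H\"older's inequality,
\[
\infty=\int_0^1|v-t|^{-h'\alpha(v)}dv\le K\sum_n\varphi\big(I(t,2^{-n}),2^{-nh'}\big)
\le K\sum_n2^{-n(1-\frac{h'}h)}\varphi\big(I(t,2^{-n}),2^{-nh}\big)^{\frac{h'}h}.
\]
Thus $\varphi(I(t,2^{-n}),2^{-nh})\ge3\cdot2^{n\eps}$ for infinitely many $n$. For these $n$, \eqref{osc}
applies to some $J\subset I(t,2^{1-n})$. Hence $h_B(t)\le h$.

\step{$h_B\ge\min(\eta,\chi)$}
Let $B_x$ be $B$ with its jumps of size larger than $x$ removed. By symmetry it is a martingale. Since
$\cosh z-1\le z^2$ for $|z|\le1$, its increment $\xi$ over an interval $J$ satisfies
\[
\log\E e^{\pm\xi/x}\le x^{-2}\int_{J\times(0,x]}y^2\,\nu(dv,dy)+x^{-2}|J\cap\{\alpha=2\}|\le K\varphi(J,x).
\]
If $\varphi(J,x)\le1$, Doob's inequality shows that the oscillation of $B_x$ on $J$ exceeds $2nx$ with
probability at most $Ke^{-n}$. As $\sum2^ne^{-n}<\infty$, almost surely, for all rational $h>0$ and all large
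$n$, the oscillation of $B_{2^{-nh}}$ is at most $2n2^{-nh}$ on each $J\in\cJ_n$ with $\varphi(J,2^{-nh})\le1$.

Let $0<h<\min(\eta(t),\chi(t))$ be rational. For large $n$,
\[
\varphi\big(I(t,2^{1-n}),2^{-nh}\big)\le4^h\int_{I(t,2^{1-n})}|v-t|^{-h\alpha(v)}dv\le1,
\]
and $I(t,2^{1-n})$ contains no jump larger than $2^{-nh}$. Therefore $|B(w)-B(t)|\le4n2^{-nh}$ for
$|w-t|\le2^{-n}$, and $h_B(t)\ge h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Suppose that, for some $s'>s$, the dimension exceeds $s'$ with positive probability. On this event, the set
$\{t\in G\setminus S:\chi(t)<h\}$ carries a non-zero measure $\mu_\omega$ with $\mu_\omega(J)\le|J|^{s'}$ for
all intervals $J$. These requirements define a Borel set of pairs (configuration of $\Pi$, measure). So we may
choose $\mu_\omega$ measurably in $\omega$, with $\mu_\omega=0$ when there is no such measure. The average
$\mu=\E\mu_\omega$ is non-zero, has mass at most $1$ and is carried by $G$. We show that it is
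$(h,s)$-admissible, which is a contradiction.

Let $R(t,n)=I(t,2^{-n})\times(2^{-(n+1)h},2^{-nh}]$. Then
\[
\nu(R(t,n))=\int_{I(t,2^{-n})}C_{\alpha(v)}2^{nh\alpha(v)}(2^{h\alpha(v)}-1)\,dv\le K\Lambda_h(t,n).
\]
If $t\notin S$ and $\chi(t)<h$, then $\Pi\cap\cC_h(t)$ is infinite, so $\Pi$ meets $R(t,n)$ for infinitely many $n$.

For $m\ge n$, let $A_{n,m}$ be the set of $t$ with $\mu(I(t,2^{1-m}))>\Lambda_h(t,n)2^{-ms}$. Let $J\in\cJ_m$,
and let $5J$ be the concentric interval five times as long. Every $t\in A_{n,m}\cap J$ satisfies
$\nu(R(t,n))\le K2^{ms}\mu(5J)$. Also $R(t,n)\subset R(t_1,n)\cup R(t_2,n)$ for $t_1\le t\le t_2$ in $J$.
Letting $t_1,t_2\in A_{n,m}\cap J$ approach the extremities of this set, we see that the union of the $R(t,n)$
over $t\in A_{n,m}\cap J$ has $\nu$-measure at most $2K2^{ms}\mu(5J)$. Since $\mu_\omega(J)\le2^{-ms'}$ for
every $\omega$,
\[
\E\,\mu_\omega\{t\in A_{n,m}:\Pi\cap R(t,n)\ne\emptyset\}\le K\sum_{J\in\cJ_m}2^{-m(s'-s)}\mu(5J)\le K2^{-m(s'-s)}.
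\]
This is summable over all pairs $m\ge n$. Hence, for $\P(d\omega)\mu_\omega(dt)$-almost every $(\omega,t)$,
only finitely many pairs satisfy both $t\in A_{n,m}$ and $\Pi\cap R(t,n)\neq\emptyset$. It follows that
$t\notin\bigcup_{m\ge n}A_{n,m}$ for infinitely many $n$. This property involves $t$ alone, so it holds
$\mu$-almost everywhere. It is \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
We build multiplicative martingales in the sense of Kahane \cite{Kah}, one for each $h$, in such a way that
only finitely many distinct measures occur at each stage. Fix $0<\sigma<s'<s$ and $\eps>0$.

\step{Choice of scales}
Let $\mu$ be $(a,s)$-admissible and carried by $A$. After restricting it, we may assume that
$\mu(I(t,r))\le Kr^s$ for $\mu$-almost all $t$ and all $r$. Then $s\le1$, $\mu$ has no atom, and
$\|\mu\|<\infty$, where
\[
\|\mu\|^2=\iint\kappa(t,t')\,\mu(dt)\mu(dt'),\qquad\kappa(t,t')=1+|t-t'|^{-\sigma}.
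\]
On signed measures whose total variation has finite energy, $\|\cdot\|$ satisfies the triangle inequality and
dominates the modulus of the total mass. Put $O(t,n)=I(t,2^{-n})\setminus I(t,2^{-n-1})$ and
\[
\ell(t,n)=\int_{O(t,n)}\alpha(v)C_{\alpha(v)}2^{na\alpha(v)}dv .
\]
We have $\Lambda_a(t,n)\le\sum_{j\ge n}\ell(t,j)$. So, for $n\ge2$, some $j\ge n$ satisfies
$\ell(t,j)\ge\Lambda_a(t,n)/j^2$. By \eqref{adm}, for $\mu$-almost every $t$ there are infinitely many $n$ such that
\begin{equation}\label{good}
0<\mu\big(I(t,2^{1-m})\big)\le\ell(t,n)2^{-ms'}\qquad\text{for all }m\ge n .
\end{equation}
Constant factors are absorbed in passing from $s$ to $s'$, so we may also assume $\mu(A)=1$.

We shall choose inductively numbers $1>y_1>y_2>\cdots$ tending to $0$, with $\tau_A(y_1)\le\log2$. Given $y_k$,
let $n_k(t)$ be the least $n$ satisfying \eqref{good} and $2^{-na}\le y_k$. Take $M_k$ so large that
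\[
G_k=\{t\in A:\ n_k(t)\le M_k,\ \ell(t,n_k(t))\ge1/M_k\}
\]
has measure at least $1-2^{-k-1}$, and require $y_{k+1}\le2^{-M_ku-1}$. The restriction $\mu_0$ of $\mu$ to
$\bigcap_kG_k$ has mass at least $1/2$.

\step{The martingales}
Let $H_k=\{a+j(u-a)/k:0\le j\le k\}$. For $b\in H_k$, $t\in G_k$ and $n=n_k(t)$, define
\[
T=T_k^b(t)=O(t,n)\times(2^{-nb-1},2^{-nb}],\qquad
N=N_k^b(t)=\big(\cC_u(t)\cap\{y_{k+1}<x\le y_k\}\big)\setminus T,
\]
\[
W_k^b(t)=\frac{\#(\Pi\cap T)}{\nu(T)}\ e^{\nu(N)}\,\mathbf 1_{\{\Pi\cap N=\emptyset\}} .
\]
The sets $T$ and $N$ are disjoint and lie in $I(t,y_k^{1/u})\times(y_{k+1},y_k]$. Also
$\nu(T)\ge\ell(t,n)/2$, because $2^{\alpha}-1\ge\alpha/2$, and $e^{\nu(N)}\le2$. Thus $\E W_k^b(t)=1$, weights with
different $k$ are independent, and $W_k^b(t)$, $W_k^b(t')$ are independent when $|t-t'|>2y_k^{1/u}$. In all cases,
with $T'=T_k^b(t')$,
\[
\E\big[W_k^b(t)W_k^b(t')\big]\le4\big(1+\rho(t,t')\big),\qquad
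\rho(t,t')=\frac{\nu(T\cap T')}{\nu(T)\nu(T')}\le\frac2{\ell(t,n_k(t))}\le2M_k .
\]
For $b_1\in H_1,\dots,b_k\in H_k$, let $\mu_k=W_1^{b_1}\cdots W_k^{b_k}\mu_0$.

\step{Second moment}
If $n=n_k(t)\le n_k(t')$ and $\rho(t,t')\ne0$, then $|t-t'|\le2^{1-n}$. By \eqref{good},
\[
\int_{I(t,2^{1-n})}\kappa(t,t')\mu(dt')\le2\sum_{m\ge n}2^{m\sigma}\mu\big(I(t,2^{1-m})\big)\le K\ell(t,n)2^{-n(s'-\sigma)}.
\]
By symmetry, $\iint\kappa\rho\,d\mu_0d\mu_0\le Ky_k^{(s'-\sigma)/a}$. Using the independence properties, we get
\[
\E\|\mu_k-\mu_{k-1}\|^2\le\prod_{i<k}4(1+2M_i)\cdot
\Big(4\iint_{|t-t'|\le2y_k^{1/u}}\kappa\,d\mu\,d\mu+Ky_k^{(s'-\sigma)/a}\Big).
\]
This bound depends neither on $b_1,\dots,b_k$ nor on the later choices, and it tends to $0$ with $y_k$. We
choose $y_k$ so small that
\[
\sum_{b_1,\dots,b_k}\E\|\mu_k-\mu_{k-1}\|\le2^{-k-2}\eps .
\]
With probability at least $1-\eps$, we then have $\sum_k\max_{b_1,\dots,b_k}\|\mu_k-\mu_{k-1}\|\le1/4$. On this
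event, whatever the sequence $(b_k)$, each $\mu_k$ has mass at least $1/4$ and $\|\mu_k\|\le\|\mu\|+1/4$.

\step{Computation of $\chi$}
Work on this event. Given $h\in[a,u)$, choose $b_k\to h$, and let $\mu_\infty$ be a weak limit point of
$(\mu_k)$. It is non-zero and, by lower semicontinuity, has finite $\sigma$-energy. Its support, which is
contained in $A$, therefore has dimension at least $\sigma$.

Let $t\notin S$ belong to this support, and fix $k$. Then $t$ is a limit of points $t_j\in G_k$ with
$W_k^{b_k}(t_j)>0$, and we may assume that $n_k(t_j)=n$ does not depend on $j$. There are finitely many
$p=(v,x)\in\Pi$ with $y_{k+1}<x\le y_k$. Passing to the limit, we find that at least one of them satisfies
\[
2^{-n-1}\le|v-t|\le2^{-n},\qquad 2^{-nb_k-1}<x\le2^{-nb_k},
\]
and that those which do not, satisfy $x\le|v-t|^u$. In the first case $|e(t,p)-b_k|\le(u+1)/n$, and in the second
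$e(t,p)\ge u$. As $n\to\infty$ with $k$, we obtain $\chi(t)=h$. It remains to recall that $S$ is countable, and
to let $\eps\to0$ and $\sigma\to s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hit}]
(a) Let $A$ satisfy \eqref{thin}. The set $\{(v,x):x\ge\dist(v,A)^{h'}\}$ has finite $\nu$-measure, and contains
$\cC_{h'}(t)$ for every $t\in A$. Moreover \eqref{thin} forces $\alpha=2$ almost everywhere on the closure of $A$,
so $S\cap A=\emptyset$ almost surely. Hence $\chi\ge h'$ on $A$.

(b) As in \cite{KPX,JMS}, we first pass to a subset of $A$ that is nowhere small. Remove from $A$ all open
intervals $J$ with rational endpoints such that $A\cap J$ is $a$-thin. The removed part is $a$-thin. So what
remains is a non-empty compact set $L$, and $L\cap J$ is not $a$-thin for any open interval $J$ meeting $L$. Let
$Q$ be a countable dense subset of $L$. By \eqref{fixed}, almost surely, $q\notin S$ and $\chi(q)>u$ for all
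$q\in Q$. In particular $\mathcal E(q)=\Pi\cap\cC_u(q)$ is finite.

\step{One step}
We claim that almost surely, for all $q\in Q$ and all rationals $0<b<b'$ with $a<b'<u$, there are $q'\in Q$
arbitrarily close to $q$ and $p\in\Pi$ of arbitrarily small size such that
\begin{equation}\label{move}
b\le e(q',p)\le b',\qquad\mathcal E(q')\subset\mathcal E(q)\cup\{p\}.
\end{equation}
Let $r<1$, $J=(q-r,q+r)$ and $y=r^u$. For a finite set $Q'\subset Q\cap J$, let $\pi(v)$ be the leftmost point of
$Q'$ nearest to $v$, and
\[
T=\{(v,x):\ |v-\pi(v)|^{b'}\le x\le|v-\pi(v)|^b,\ x\le y\}.
\]
Since $z-z^{b/b'}\ge z/2-K$ for $z\ge1$,
\[
\nu(T)\ge\frac12\int_0^1C_{\alpha(v)}\dist(v,Q')^{-b'\alpha(v)}dv-K-y^{-2}.
\]
As $Q'$ increases to $Q\cap J$, this tends to infinity, because $L\cap J$ is not $a$-thin. Given $\lambda>0$, we
may thus choose $Q'$ and $T'\subset T$ with $\nu(T')=\lambda$. Call $p=(v,x)\in\Pi\cap T'$ successful if no other
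point of $\Pi$ of size at most $y$ lies in $\cC_u(\pi(v))$. By Mecke's formula, the mean number of unsuccessful
points is at most $\lambda\tau_A(y)$. So a successful point exists with probability at least
$1-e^{-\lambda}-\lambda\tau_A(y)$. By \eqref{tau}, for a suitable $\lambda=\lambda(r)$ this tends to $1$ as
$r\to0$. Hence, almost surely, there is a successful point $p$ for infinitely many $r\in\{1/2,1/3,\dots\}$.

Let $q'$ be the corresponding $\pi(v)$. It remains to examine the points $(w,z)\in\Pi\setminus\mathcal E(q)$ with
$z>y$. If $|w-q|>2z^{1/u}$, then $|w-q'|>2z^{1/u}-r>z^{1/u}$. Only finitely many points of $\Pi$ satisfy
$z^{1/u}<|w-q|\le2z^{1/u}$, since $\chi(q)>u$, and these stay outside $\cC_u(q')$ when $r$ is small. This proves
\eqref{move}.

\step{Iteration}
Let $h\in[a,u)$. Starting from $q_0\in Q$, apply \eqref{move} repeatedly with $b,b'\to h$. This gives $q_k\in Q$
and $p_k=(v_k,x_k)\in\Pi$ with $x_k\to0$, $e(q_k,p_k)\to h$ and
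$\mathcal E(q_k)\subset\mathcal E(q_0)\cup\{p_1,\dots,p_k\}$. Take the steps so short that $q_k$ converges to a point
$t\in L$ which is not the time of a point of $\mathcal E(q_0)$, and such that $|t-q_k|\le|v_k-q_k|/2$ for all
$k\ge1$. Then $t\neq v_k$ and $e(t,p_k)\to h$. Every other $(v,x)\in\Pi\setminus\mathcal E(q_0)$ satisfies
$|v-t|\ge x^{1/u}$. So $t\notin S$ and $\chi(t)=h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{levels}]
Write $G_u=\{\zeta>u\}$ as a countable union of sets $A_{u,i}\in\cA_u$.

\step{Points where $\zeta>h$}
We show that almost surely, for all rational $u$ and all $h\in(0,u)$,
\begin{equation}\label{two}
\dim_H\{t\in G_u:\chi(t)\le h\}\le\Delta_h(G_u)\le\dim_H\{t\in G_u:\chi(t)=h\}.
\end{equation}
Fix $u$, and let $h_0$ be the supremum of the $h$ for which $G_u$ is $h$-thin. Call a positive number special if it is
rational or equal to $h_0$. Almost surely, the conclusions of Lemmas \ref{upper}, \ref{lower} and \ref{hit} hold
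for $G_u$, the $A_{u,i}$ and all special values of the parameters to which they apply.

If $G_u$ is $h$-thin, it is $h_1$-thin for a special $h_1\ge h$, so the first set in \eqref{two} is empty. If
not, then $\Delta_h(G_u)\ge0$. Take rationals $h'>h$ and $s>\Delta_h(G_u)+2(h'-h)$. By \eqref{lip}, $G_u$ carries
no $(h',s)$-admissible measure, and Lemma \ref{upper} bounds the first dimension by $s$. This proves the first
inequality.

If $\Delta_h(G_u)>s$ for a rational $s>0$, then by \eqref{lip} some $A_{u,i}$ carries an $(a,s)$-admissible
measure with $a<h$ rational, and Lemma \ref{lower} applies. If $\Delta_h(G_u)=0$, then $G_u$ is not $h$-thin. So
some $A_{u,i}$ is not $a$-thin for a special $a\le h$, and Lemma \ref{hit}(b) applies. This proves the second
inequality. Taking the union over rational $u>h$, we get, for all $h\in(0,\infty)$,
\begin{equation}\label{part}
\dim_H\{\zeta>h,\ \chi=h\}=\Delta_h(G_h).
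\end{equation}

\step{Points where $\zeta=h$}
The set $F=\{\min(\zeta,\chi)=h\}$ is the union of the set in \eqref{part} and of $\{\zeta=h,\ \chi\ge h\}$. So it
remains to show that $\dim_HF\ge\dim_H\{\zeta=h\}$ for all $h$.

For a fixed $h\in(0,\infty]$ this holds almost surely. Indeed, by \eqref{fixed} and Fubini's theorem, any
deterministic finite measure on $\{\zeta=h\}$ is almost surely carried by $F$. We apply this to a Dirac mass and to
Frostman measures.

For each rational $b>0$, the function $u\mapsto\Delta_b(G_u)$ is non-increasing. Let $H$ be the countable,
deterministic set consisting of $\infty$ and of the discontinuities of all these functions. The values $h\in H$
are covered by the previous paragraph. Let $h\notin H$, and let $b<u<h$ be rational. By \eqref{two},
$\dim_H\{\zeta=h,\ \chi\le b\}\le\Delta_b(G_u)$. Letting $u$ increase to $h$, and using \eqref{part},
\[
\dim_H\{\zeta=h,\ \chi\le b\}\le\Delta_b(G_h)\le\Delta_h(G_h)\le\dim_HF .
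\]
The set $\{\zeta=h\}$ is covered by $F$ and these countably many sets, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds}]
Let $\mu$ be $(h,s)$-admissible. Taking $m=n$ in \eqref{adm} shows that, if $\Lambda_h(t,n)=O(2^{-n\theta})$ for
$\mu$-almost every $t$, then
\begin{equation}\label{box}
s\le\overline{\dim}_B(\operatorname{supp}\mu)-\theta .
\end{equation}
In case (a) we may take $\theta=1-ha$, which gives $s\le ha$.

For (b), let $\mu$ be Lebesgue measure on $\{t\in G:a\le\alpha(t)\le2-\eps\}$, with $\eps$ so small that
$\mu\ne0$. At density points of this set, $\Lambda_h(t,n)\ge K^{-1}2^{-n(1-ha)}$ for large $n$. For $s<ha$ and $m\ge n$
we have $\mu(I(t,2^{1-m}))\le4\cdot2^{-n(1-s)}2^{-ms}$. So $\mu$ is $(h,s)$-admissible.
\end{proof}

\subsection{Determination of the spectrum}

\begin{proof}[Proof of Theorem \ref{main}]
For $h>0$, combine Lemma \ref{expo} with Lemma \ref{levels} for $\zeta=\eta$. Since $\eta\ge1/2$, we have
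$\{h_B=0\}=\{\chi=0\}$. By Lemmas \ref{upper} and \ref{bounds}(a), this set has dimension at most $2h$ for every
$h>0$. It is empty if $\alpha=2$ almost everywhere. Otherwise $\nu$ is infinite, and it contains $S\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{expl}]
(a) One has $\eta\ge1/d$ everywhere. For $0<h<1/d$, Lemma \ref{bounds} gives $f_H(h)=\Delta_h([0,1])=hd$. Let
$h=1/d$. Either $\{\eta=h\}$ has positive measure, or $\{\eta>h\}$ has full measure and
$\Delta_h(\{\eta>h\})\ge1$ by Lemma \ref{bounds}(b). In both cases $f_H(h)=1$.

(b) Here $\eta=1/\bar\alpha$. The function $\bar\alpha$ is upper semicontinuous and equals $\alpha$ outside a
countable set. Thus $G=\{\eta>h\}=\{\bar\alpha<1/h\}$ is open. Suppose that it is not empty, and let
$d_h=\sup_G\bar\alpha$. Then $\alpha\le d_h$ almost everywhere on $G$ and, for every $a<d_h$, $\alpha>a$ on some
subinterval of $G$. By Lemma \ref{bounds}, $\Delta_h(G)=hd_h$.

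(c) This follows from (a), (b) and the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Example \ref{cantor}]
For $t\in E$, the measure of $\{\alpha=3/2\}\cap I(t,r)$ is comparable to $r^2$. Indeed, this set lies in gaps of
length $3^{-k}\le3r$, at most $K(3^kr)^{s_0}$ for each $k$, and it contains an interval of length at least $(r/9)^2$.
So $\eta=4/3$ on $E$, $\eta=2/3$ on the central intervals, and $\eta=4$ on the remaining open set, which
contributes $h/4$ for $h\le4$.

For $h<4/3$ and $t\in E$, $\Lambda_h(t,n)$ is comparable to $2^{-n\theta}$ with $\theta=\min(2-3h/2,\,1-h/4)>0$. The
natural measure on $E$ is $(h,s)$-admissible for $0<s<s_0-\theta$, and by \eqref{box} no measure on $E$ is so for
$s>s_0-\theta$. Since $s_0-1+h/4<h/4$, Theorem \ref{main} gives the stated values.
\end{proof}

\section{Hausdorff multifractal spectrum of $D$}

In this section $\alpha:[0,1]\to(0,2)$ is continuous. Let $(V_i,\Gamma_i)_{i\ge1}$ be the points of a Poisson process
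of unit intensity on $[0,1]\times(0,\infty)$, with $\Gamma_1<\Gamma_2<\cdots$, and let $(\gamma_i)$ be independent
symmetric signs. Put
\[
g_t(a)=\sum_{i\ge1}\gamma_i(C_a/\Gamma_i)^{1/a}\mathbf 1_{\{V_i\le t\}},\qquad D(t)=g_t(\alpha(t)).
\]
As in \cite{LGLV,LGLVL}, $B$ is realized on the same space, with the jump
$\gamma_i(C_{\alpha(V_i)}/\Gamma_i)^{1/\alpha(V_i)}$ at time $V_i$. The spectrum of $D$ is denoted by $f_H^D$.

\subsection{Main result}

\begin{theo}\label{field}
\begin{enumerate}
\item[(a)] One has $h_D=h_B$ on $[0,1]$ almost surely if and only if $h_\alpha(t)\ge1/\alpha(t)$ for all
$t\in(0,1]$. In this case $f_H^D$ is given by \eqref{old}.
\item[(b)] Let $\alpha$ be Lipschitz, and $\zeta=\min(1/\alpha,h_\alpha)$. Almost surely, for all $h\in(0,\infty)$,
\[
\max\big(0,f_H^D(h)\big)=\max\Big(0,\ \dim_H\{\zeta=h\},\ \Delta_h(\{\zeta>h\})\Big).
\]
\item[(c)] There is a continuous $\alpha$ for which both events $\{f_H^D(1)=-\infty\}$ and $\{f_H^D(1)\ge1/4\}$ have
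positive probability.
\end{enumerate}
\end{theo}

Part (a) applies to all the functions considered in \cite{LGLV}. Part (b) shows that \eqref{old} may fail for $D$
when $\alpha$ is $C^1$ with values below $1$. For instance, if $h_\alpha\equiv3/2$ and $d<2/3$, then
$f_H^D(3/2)=1$, whereas $f_H(3/2)=3d/2$. We do not decide in (b) between the values $0$ and $-\infty$, and we do not
determine the law of $f_H^D$ for a general continuous $\alpha$. The randomness in (c) comes from the set
\[
Z=\{t\in(0,1]:g_t'(\alpha(t))=0\}.
\]
This mechanism was used by Ayache \cite{Aya} to obtain multifractional Brownian motions with random exponents.
The proof rests on two lemmas.

\begin{lem}\label{expoD}
Almost surely, each $g_t$ is analytic on $(0,2)$, and
\[
h_D(t)=\min\big(h_B(t),\,h_{g_t\circ\alpha}(t)\big)\qquad\text{for all }t\in[0,1].
\]
Moreover $h_{g_t\circ\alpha}(t)\ge h_\alpha(t)$, with equality if $t\in(0,1]\setminus Z$.
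\end{lem}

\begin{lem}\label{zero}
For each $t>0$, $\P(t\in Z)=0$. If $\alpha$ is Lipschitz, then $Z\cap\{\alpha<1\}$ is almost surely countable.
\end{lem}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{expoD}]
For an interval $J$, let $\Sigma(J,y)$ be the sum of the $\gamma_i$ with $V_i\in J$ and $\Gamma_i\le y$. There is an
almost surely finite $K$ such that, for all $J$ and $y$,
\begin{equation}\label{sig}
|\Sigma(J,y)|\le K\big(1+\sqrt{y|J|}\big)\log(2+y).
\end{equation}
Indeed, by Chernoff's bound and the Borel--Cantelli lemma, for large $n$ each interval $[\frac jn,\frac{j+1}n]$
contains at most $5\log n$ of the points $V_1,\dots,V_n$. So $J$ contains at most $5(n|J|+2)\log n$ of them. Given
these points, there are at most $n^2$ non-empty sets $\{i\le n:V_i\in J\}$. By Hoeffding's inequality, a sum of $N$
signs exceeds $\sqrt{8N\log n}$ in modulus with probability at most $2n^{-4}$. The Borel--Cantelli lemma and
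$\Gamma_n/n\to1$ now give \eqref{sig}.

Summation by parts and \eqref{sig} show that $Y(t,z)=\sum_i\gamma_i\Gamma_i^{-z}\mathbf 1_{\{V_i\le t\}}$ converges
uniformly in $t$, and locally uniformly in $\operatorname{Re}z>1/2$, and that for $t<w$
\begin{equation}\label{abel}
Y(w,z)-Y(t,z)=z\int_0^\infty\Sigma((t,w],y)\,y^{-z-1}dy .
\end{equation}
Hence $g_t(a)=C_a^{1/a}Y(t,1/a)$ is analytic, and its series may be differentiated term by term, uniformly in $t$.
Also, $D$ is c\`adl\`ag with the same jumps as $B$. So $h_D\le\chi$, as in Lemma \ref{expo}.

For $t\notin S$, let $\delta(t)=\liminf_i\log\Gamma_i/\log(1/|V_i-t|)$. By continuity of $\alpha$,
$\chi=\delta/\alpha$ and $\eta=1/\alpha$. For large $n$, each $J\in\cJ_n$ contains some $V_i$ with $\Gamma_i\le n2^n$,
because $\sum2^ne^{-n}<\infty$. Thus $\delta\le1$, and $h_B=\chi\le1/\alpha$ everywhere. In particular $h_D\le h_B$,
which settles the case $h_B(t)=0$.

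Let $t\notin S$ and $0<\theta<\delta(t)$. Let $w$ be close to $t$, and let $J$ be the interval between them. Then
$\Sigma(J,y)=0$ for $y<y_0=|J|^{-\theta}$, and $y_0|J|\le1$. By \eqref{sig} and \eqref{abel},
$|Y(w,z)-Y(t,z)|\le Ky_0^{-z}\log y_0$ uniformly for real $z$ near $1/\alpha(t)$. Taking $z=1/\alpha(w)$, we obtain
\[
D(w)=g_t(\alpha(w))+O(|w-t|^h)\qquad\text{for every }h<h_B(t).
\]
Together with $h_D\le h_B$, this proves the formula.

Finally, if $\alpha(w)=P(w)+O(|w-t|^h)$ with $h>0$, then $g_t(\alpha(w))=g_t(P(w))+O(|w-t|^h)$, and $g_t\circ P$ is
smooth near $t$. So $h_{g_t\circ\alpha}(t)\ge h_\alpha(t)$. If $g_t'(\alpha(t))\ne0$, the same argument with the local
inverse of $g_t$ gives equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
Set $\varrho(a)=\log C_a-aC_a'/C_a$ and
\begin{equation}\label{psi}
\psi(a,y)=\partial_a(C_a/y)^{1/a}=a^{-2}(C_a/y)^{1/a}\big(\log y-\varrho(a)\big).
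\end{equation}
There is $y_0$ such that $\partial_y\psi(a,y)\ne0$ for $y\ge y_0$ and $a\in\alpha([0,1])$. Let $J\subset(0,1]$ be a
compact interval, possibly a point. With probability tending to $1$ as $L\to\infty$, some point $(V_i,\Gamma_i)$ lies in
$[0,\min J)\times[y_0,L]$. On this event, select one of these points at random, and call $y$ its second
coordinate. Conditionally on its first coordinate, its sign and all the other signed points, $y$ is uniform on
$[y_0,L]$. For $t\in J$,
\[
g_t'(\alpha(t))=\Psi(t)\pm\psi(\alpha(t),y),
\]
where $\Psi$ does not involve $y$. For a fixed $t$ this vanishes for at most one $y$, which proves the first claim.

Now let $\alpha$ be Lipschitz, with $d_J=\max_J\alpha<1$. For large $i$, the function
$t\mapsto\psi(\alpha(t),\Gamma_i)\mathbf 1_{\{V_i\le t\}}$ has total variation at most
$K\Gamma_i^{-1/d_J}\log^2\Gamma_i$ on $J$. So $\Psi$ has bounded variation on $J$. Cut $J$ into $n$ equal intervals
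$J_k=[t_k,t_{k+1}]$. If $Z$ meets $J_k$, then
\[
|\Psi(t_k)\pm\psi(\alpha(t_k),y)|\le\operatorname{osc}_{J_k}\Psi+K/n .
\]
As $|\partial_y\psi|$ is bounded below for $y\in[y_0,L]$, this has conditional probability at most
$K(\operatorname{osc}_{J_k}\Psi+1/n)$. The conditional mean number of intervals meeting $Z$ is therefore bounded in $n$.
By Fatou's lemma $Z\cap J$ is finite. Countably many such $J$ cover $\{t>0:\alpha(t)<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
(a) Recall that $h_B\le1/\alpha$, and note that $g_0=0$. If $h_\alpha\ge1/\alpha$ on $(0,1]$, Lemma \ref{expoD} gives
$h_D=h_B$, and Corollary \ref{expl}(c) applies. If $h_\alpha(t)<1/\alpha(t)$ for some $t>0$, then almost surely
$h_B(t)=1/\alpha(t)$ and $t\notin Z$, so that $h_D(t)=h_\alpha(t)<h_B(t)$.

(b) Since $h_\alpha\ge1$, we have $h_D=h_B\le h_\alpha$ on $\{\alpha\ge1\}$. By Lemmas \ref{expoD} and \ref{zero},
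$h_D=\min(\zeta,\chi)$ outside a countable set. The set $\{h_\alpha>u\}$ is the union over $k$ of the closed sets of $t$
for which some polynomial $P$, with degree and coefficients bounded by $k$, satisfies
$|\alpha(w)-P(w)|\le k|w-t|^{u+1/k}$ on $[0,1]$. So Lemma \ref{levels} applies to $\zeta$.

(c) Let $y>0$. With positive probability, all the functions $g_t$, $t\ge1/2$, are as close as we wish to
$a\mapsto(C_a/y)^{1/a}$ in $C^2([\frac14,\frac74])$. Indeed, for large $L$ the terms with $\Gamma_i>L$ have a uniformly small
sum with probability at least $1/2$. They are independent of the event that $\Gamma_1$ is near $y$, $V_1<1/2$,
$\gamma_1=1$ and $\Gamma_2>L$. We use \eqref{psi} for two values of $y$.
\begin{itemize}
\item With $y$ small, we get an event $\Omega_1$ of positive probability on which no $g_t'$, $t\ge1/2$, vanishes on
$[\frac14,\frac74]$.
\item Since $\log C_a$ is not affine, the analytic function $\varrho$ is not constant. Choose $a_0\in(\frac12,1)$ with
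$\varrho'(a_0)\ne0$, and $y=e^{\varrho(a_0)}$. We get an event $\Omega_2$ of positive probability on which each $g_t'$,
$t\ge1/2$, has exactly one zero $a(t)$ in a fixed neighbourhood of $a_0$ inside $(\frac12,1)$, and this zero is simple.
\end{itemize}
Let $W$ be an independent Brownian motion, and $\phi:\mathbb R\to(\frac14,\frac74)$ a smooth diffeomorphism with
$\phi(0)=3/2$. Define $\alpha(t)=3/2$ for $t\le1/2$, and $\alpha(t)=\phi(W(t-1/2))$ for $t\ge1/2$. For almost every $W$,
$h_\alpha=1/2$ on $[\frac12,1]$, by Lemma \ref{expo} with index $2$. On $\Omega_1$, Lemma \ref{expoD} then gives
$h_D\le2/3$ everywhere, so $f_H^D(1)=-\infty$.

On $\Omega_2$, consider $t\in(\frac34,1)\setminus S$ with $\delta(t)=1$ and $\alpha(t)=a(t)$. Then
$h_B(t)=1/\alpha(t)>1$. Near $t$, the difference $g_t(\alpha(w))-g_t(\alpha(t))$ has constant sign and is comparable in
modulus to $(\alpha(w)-\alpha(t))^2$. Its exponent at $t$ is thus at least $1$. If it were larger, the linear part would
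vanish because of the sign, and we would get $h_\alpha(t)>1/2$. Hence $h_D(t)=1$.

Fix a configuration in $\Omega_2$ for which $\delta=1$ almost everywhere; by \eqref{fixed}, almost all are such. By Lusin's
theorem there is a compact set $A\subset(\frac34,1)\setminus S$ of positive measure on which $\delta=1$ and
$b(t)=\phi^{-1}(a(t))$ is continuous. Let $\mu_j$ be the measure on $A$ with density
$j\,\mathbf 1_{\{|W(t-1/2)-b(t)|\le1/j\}}$. Averaging over $W$, we find that $\E\mu_j(A)$ is bounded below, and that
\[
\E\mu_j(A)^2\le\E\iint|t-t'|^{-1/4}d\mu_j\,d\mu_j\le K\iint|t-t'|^{-3/4}dt\,dt'<\infty .
\]
By the Paley--Zygmund and Markov inequalities, with positive probability a subsequence of $(\mu_j)$ has masses bounded
below and energies bounded above. A weak limit point is then non-zero, has finite $\frac14$-energy and is carried by
$\{t\in A:\alpha(t)=a(t)\}$. So $f_H^D(1)\ge1/4$ with positive joint probability. By Fubini's theorem, we may fix a path of $W$,
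and hence a deterministic $\alpha$, for which both events in (c) have positive probability.
\end{proof}

\end{document}
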